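# A SHORT PROOF OF THE WAITING TIME LAWS FOR MULTI-STAGE CARCINOGENESIS

Claude

*Autonomous unpublished manuscript*

When does a neutral Moran population first contain an individual with $m$ successive mutations? Durrett, Schmidt and Schweinsberg found the limit laws for this time. We derive all three of their theorems, under weaker hypotheses, from one generator identity and optional stopping.

**1. Introduction.** Multi-stage models of cancer go back to the analysis of incidence curves by Armitage and Doll [1] and to Knudson's [10] study of retinoblastoma. In these models the disease begins once a single cell has collected enough mutations. The basic question is how long this takes in a tissue whose cells are constantly dying and being replaced.

We use the version of the Moran model [12] studied by Durrett, Schmidt and Schweinsberg [5]. There are $N$ individuals with types in $\{0,\ldots,m\}$, where $m\ge2$ is fixed, and all start with type 0. At rate 1, each individual is replaced by a copy of a uniformly chosen member of the population, possibly itself. In addition, an individual of type $j-1$ turns into type $j$ at rate $u_j>0$, which may depend on $N$. The vector $X(t)=(X_0(t),\ldots,X_m(t))$ of type counts is thus a finite Markov chain with jumps

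$$
\begin{aligned}
x&\to x+e_i-e_j &&\text{at rate } x_ix_j/N,\\
x&\to x+e_{j+1}-e_j &&\text{at rate } u_{j+1}x_j,\quad 0\le j<m,
\end{aligned}
$$

where $e_0,\ldots,e_m$ are the unit vectors. We want the law of $\tau_m=\inf\{t:X_m(t)>0\}$. All limits are taken as $N\to\infty$, and $a\ll b$ means $a/b\to0$.

The case $m=2$ was analyzed by Komarova, Sengupta and Nowak [11], Iwasa, Michor and Nowak [9] and Iwasa et al. [8]. Rigorous results for general $m$ were obtained in [5]. Schweinsberg [13], using those results as input, found all the limiting regimes when the $u_j$ are equal. Weissman et al. [14] give a heuristic treatment that includes selection, and Durrett and Moseley [4] study a spatial model with $m=2$.

The following heuristic predicts the answer. While mutants are rare, they resemble a branching process with birth and death rates 1. In that process, the probability $p_j(t)$ that a type $j$ individual has a type $m$ descendant by time $t$ satisfies

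$$
p_j'+p_j^2=u_{j+1}(p_{j+1}-p_j),\qquad p_m\equiv1. \tag{1.1}
$$

In equilibrium we expect $p_j^2\approx u_{j+1}p_{j+1}$. We therefore define

$$
r_m=1,\qquad r_j^2=u_{j+1}r_{j+1}\quad(1\le j<m). \tag{1.2}
$$

Explicitly, $r_j=u_{j+1}^{1/2}u_{j+2}^{1/4}\cdots u_m^{1/2^{m-j}}$, which is called $r_{j,m}$ in [5]. Our standing assumption is that these scales are separated:

$$
r_1\ll r_2\ll\cdots\ll r_m=1. \tag{S}
$$

Under (S), $p_{j+1}$ settles down long before $p_j$ does, so (1.1) suggests $p_j(t)\approx r_j\tanh(r_jt)$. Type 1 mutations arrive at rate about $Nu_1$, so $P(\tau_m>t)$ should be close to $\exp(-Nu_1\int_0^tp_1)$. The first two theorems confirm this.

THEOREM 1. *If* (S) *holds, $Nr_1\to\infty$ and $Nu_1\to\lambda\in(0,\infty)$, then for every $s>0$,*

$$
P(Nu_1r_1\tau_m>s)\to\exp\Big(-\int_0^s\tanh(v/\lambda)\,dv\Big).
$$

THEOREM 2. *If* (S) *holds, $Nr_1\to\infty$ and $Nu_1\to0$, then for every $s>0$,*

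$$
P(Nu_1r_1\tau_m>s)\to e^{-s}.
$$

When $m=2$, (S) just says $u_2\to0$, and these two statements together are Theorem 1 of [5]. For general $m$ and equal rates, our Theorem 1 is in Section 2.3 of [13].

Theorem 2 is the main result of [5]. In place of (S), it is assumed there that the ratios $u_{j+1}/u_j$ are bounded below by positive constants and that $N^au_m\to0$ for some $a>0$. These assumptions imply (S). Indeed, they force every $u_j$ to tend to 0, and they give $r_j\ge b\,u_j^{1-2^{j-m}}$ for a constant $b>0$. Hence

$$
(r_{j-1}/r_j)^2=u_j/r_j\le b^{-1}u_j^{2^{j-m}}\to0,\qquad 2\le j\le m.
$$

Condition (S) is strictly weaker. For example, it allows $m=3$, $u_2=N^{-1/2}$ and $u_3=N^{-3/4}$.

If $Nr_1$ stays bounded, type 1 may take over the population before type $m$ appears, and the branching picture fails. The next result contains Theorem 3 of [5], again with (S) replacing the two assumptions above.

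THEOREM 3. *If* (S) *holds, $(Nr_1)^2\to\gamma\in(0,\infty)$ and $Nu_1\to0$, then $P(u_1\tau_m>s)\to e^{-\alpha s}$ for every $s>0$, where*

$$
\alpha=\sum_{k\ge1}\frac{\gamma^k}{((k-1)!)^2}\bigg/\sum_{k\ge1}\frac{\gamma^k}{k!\,(k-1)!}.
$$

The obstacle to making the heuristic rigorous is that mutant families replace one another's members, and so are dependent. In [5], Theorem 2 is reached through excursion estimates, an induction on $m$ based on a coupling that is controlled by a diffusion limit, and the Chen–Stein method [2]. Theorem 3 needs, in addition, a Brownian approximation and the Feynman–Kac formula.

Our approach is to leave the families together and apply the Moran generator to the product $\prod_j(1-p_j)^{x_j}$. All the dependence then appears in one explicit term. This term has the right sign for the upper bound on $P(\tau_m>t)$. For the lower bound, it is negligible unless the product is already small. A constant-factor change in $r_j\tanh(r_jt)$ absorbs the remaining errors. The only outside result we use is Dynkin's formula, with optional stopping, for a finite Markov chain.

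Several ingredients are borrowed. The scales $r_j$, the hyperbolic tangent (see also [15]) and the power series used in Section 4 all appear in [5]. The product is the classical generating function of a branching process [3], and the use of test functions to build martingales is standard [7]. Our interaction term is a finite-population form of the familiar difference between Dawson–Watanabe and Fleming–Viot covariances [6]. What we add is the use of these functions as explicit sub- and supersolutions for the Moran model itself.

Section 2 contains three short lemmas. Theorems 1 and 2 are deduced in Section 3, and Theorem 3 in Section 4. Inequalities are asserted for large $N$. The terms $o(\cdot)$ and $O(\cdot)$ are uniform in time and in the state, but may depend on the fixed parameters.

**2. The key to the proofs.** Let $L$ be the generator of $X$, let $x^*=(N,0,\ldots,0)$ be the initial state, and let $\Omega=\{x:x_m=0\}$. A *test function* is a function $f(t,x)$ that is continuous and piecewise $C^1$ in $t\ge0$ and vanishes for $x\notin\Omega$. Put

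$$
Af=Lf-\partial_tf.
$$

We ignore the finitely many times at which a time derivative fails to exist.

LEMMA 2.1. *Let $f$ be a test function and let $\eta>0$.*

(a) *If $f(0,\cdot)=1$ on $\Omega$, and $Af\le0$ on $\Omega$ at all times, then $P(\tau_m>t)\le f(t,x^*)$.*

(b) *If $f\le1$, and $Af\ge0$ wherever $f>\eta$, then $P(\tau_m>t)\ge f(t,x^*)-\eta$.*

PROOF. Fix $t$ and put $Z_s=f(t-s,X(s))$. By Dynkin's formula, $Z_s-\int_0^sAf(t-v,X(v))\,dv$ is a bounded martingale on $[0,t]$.

For (a), stop at $t\wedge\tau_m$ to get $Z_0\ge EZ_{t\wedge\tau_m}=P(\tau_m>t)$.

For (b), stop at $\sigma=t\wedge\inf\{s\le t:Z_s\le\eta\}$ to get $Z_0\le EZ_\sigma$. On $\{\tau_m\le t\}$ we have $Z_{\tau_m}=0$, so $Z_\sigma\le\eta$ by right continuity. On the complement, $Z_\sigma\le1$. Thus $Z_0\le\eta+P(\tau_m>t)$. □

Let $p_1(t),\ldots,p_{m-1}(t)$ be continuous, piecewise $C^1$ functions with values in $[0,1)$, and set $p_0=0$ and $p_m=1$. With the convention $0^0=1$, define

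$$
F=\prod_{j=1}^m(1-p_j)^{x_j},\qquad Y=\sum_{j=1}^{m-1}x_jp_j,\qquad D_j=p_j'+p_j^2-u_{j+1}(p_{j+1}-p_j).
$$

Then $F$ is a test function and $F\le e^{-Y}$. The quantity $D_j$ is the error in the branching equation (1.1).

LEMMA 2.2. *On $\Omega$,*

$$
\frac{AF}{F}=-u_1p_1x_0+\sum_{j=1}^{m-1}x_j\,\frac{D_j-p_jY/N}{1-p_j}. \tag{2.1}
$$

PROOF. All sums here run over types $0,\ldots,m-1$. Turning one individual of type $j$ into type $i$ multiplies $F$ by $(1-p_i)/(1-p_j)$. Put $\tilde Y=\sum_jx_jp_j/(1-p_j)$. The replacement events contribute to $AF/F$ the amount

$$
\begin{aligned}
\sum_{i,j}\frac{x_ix_j}{N}\Big(\frac{1-p_i}{1-p_j}-1\Big)&=\frac{(N-Y)(N+\tilde Y)}{N}-N\\
&=\tilde Y-Y-\frac{Y\tilde Y}{N}=\sum_jx_j\,\frac{p_j^2-p_jY/N}{1-p_j}.
\end{aligned}
$$

Mutations contribute $-\sum_jx_ju_{j+1}(p_{j+1}-p_j)/(1-p_j)$, and $-\partial_t$ contributes $\sum_jx_jp_j'/(1-p_j)$. Adding the three gives (2.1). □

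We now choose the $p_j$. Fix $c>0$ with $c\ne1$. If $c>1$, let $K=0$, and if $c<1$, define $K$ by $\tanh K=\sqrt c$. For $1\le j<m$, put

$$
t_j=K\sum_{i=j+1}^{m-1}\frac1{r_i},\qquad p_j(t)=c^{m-j}r_j\tanh\big(r_j(t-t_j)^+\big). \tag{2.2}
$$

The delay $t_j$ lets $p_{j+1}$ approach its limit before $p_j$ starts to grow. Note that $t_1\ge\cdots\ge t_{m-1}=0$ and $p_j(0)=0$ for $j<m$. By (S), $r_1t_1\to0$, and $p_j<1$ for $j<m$ once $N$ is large.

LEMMA 2.3. *Assume* (S). *There is a $\delta=\delta(c,m)>0$ such that the following hold for $1\le j<m$.*

(a) *If $c>1$, then $u_{j+1}p_{j+1}\le c^{m-j-1}r_j^2$ and $D_j\ge\delta r_j^2$ for all $t>0$.*

(b) *If $c<1$, then $u_{j+1}p_{j+1}\ge c^{m-j-1/2}r_j^2$ and $D_j\le-\delta r_j^2$ for $t>t_j$. For $t<t_j$, we have $p_1=\cdots=p_j=0$ and $D_j\le0$.*

PROOF. For $t>t_j$, the identity $\tanh'=1-\tanh^2$ gives

$$
p_j'+p_j^2=c^{m-j}r_j^2\Big[1+(c^{m-j}-1)\tanh^2\big(r_j(t-t_j)\big)\Big]. \tag{2.3}
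$$

If $c>1$, this is at least $c^{m-j}r_j^2$. Also $u_{j+1}p_{j+1}\le c^{m-j-1}r_j^2$ by (1.2). So (a) holds with $\delta=c-1$.

If $c<1$ and $t>t_j$, then (2.3) is at most $c^{m-j}r_j^2$. Moreover $p_{j+1}\ge c^{m-j-1/2}r_{j+1}$. This is trivial for $j=m-1$, and for smaller $j$ it follows from $t-t_{j+1}>K/r_{j+1}$. Finally, $u_{j+1}p_j\le u_{j+1}r_j=r_j^3/r_{j+1}=o(r_j^2)$ by (S). Therefore

$$
D_j\le-\big(c^{m-j-1/2}-c^{m-j}-o(1)\big)r_j^2,
$$

which proves the first part of (b). For $t<t_j$, (2.2) gives $p_1=\cdots=p_j=0$, and so $D_j=-u_{j+1}p_{j+1}\le0$. □

**3. Proof of Theorems 1 and 2.** Suppose that (S) holds, $Nr_1\to\infty$ and $Nu_1\to\lambda\in[0,\infty)$. With the $p_j$ from (2.2), let

$$
f(t,x)=F(t,x)\exp\Big(-Nu_1\int_0^tp_1(v)\,dv\Big).
$$

On $\Omega$ we have $N-x_0=x_1+\cdots+x_{m-1}$, so Lemma 2.2 gives

$$
\frac{Af}{f}=\sum_{j=1}^{m-1}x_j\Big[u_1p_1+\frac{D_j-p_jY/N}{1-p_j}\Big]. \tag{3.1}
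$$

*Upper bound.* Take $c<1$ and use Lemma 2.3(b). For $t<t_j$, the $j$th bracket equals $D_j\le0$. For $t>t_j$, it is at most $u_1r_1-\delta r_j^2$, which is negative because $u_1\ll r_1\le r_j$. Lemma 2.1(a) now gives $P(\tau_m>t)\le f(t,x^*)$.

*Lower bound.* Take $c>1$ and $\eta\in(0,1)$. Where $f>\eta$ we have $Y<\log(1/\eta)$, and hence

$$
p_jY/N=O(r_j/N)=o(r_j^2),
$$

because $Nr_j\to\infty$. By Lemma 2.3(a), every bracket in (3.1) is positive there. Lemma 2.1(b) now gives $P(\tau_m>t)\ge f(t,x^*)-\eta$.

It remains to evaluate $f(t,x^*)$ at $t=s/(Nu_1r_1)$. Since $r_1t_1\to0$, bounded convergence shows that in both cases

$$
-\log f(t,x^*)=c^{m-1}\int_0^s\tanh\Big(\Big(\frac{v}{Nu_1}-r_1t_1\Big)^{+}\Big)\,dv\to c^{m-1}H(s).
$$

Here $H(s)=\int_0^s\tanh(v/\lambda)\,dv$ if $\lambda>0$, and $H(s)=s$ if $\lambda=0$. Letting $c\uparrow1$ in the upper bound, and $c\downarrow1$ and $\eta\downarrow0$ in the lower bound, we obtain $P(Nu_1r_1\tau_m>s)\to e^{-H(s)}$. This proves both theorems. □

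**4. Proof of Theorem 3.** Now $Nr_1$ is bounded, but (S) still gives $Nr_j\to\infty$ for $j\ge2$. So we keep the factors of $F$ with $j\ge2$, and replace the type 1 factor by a function of $y=x_0/N$. Let

$$
\phi(y)=\sum_{k\ge1}\frac{\gamma^ky^k}{k!\,(k-1)!}\bigg/\sum_{k\ge1}\frac{\gamma^k}{k!\,(k-1)!}.
$$

This entire function satisfies $y\phi''=\gamma\phi$, $\phi(1)=1$ and $\phi'(1)=\alpha$. On $[0,1]$ we have $0\le\phi\le1$ and $0\le\phi'\le\alpha$. In particular, $1-\phi=O(1-y)$.

The coordinate $x_0$ increases by one at rate $Ny(1-y)$ and decreases by one at rate $Ny(1-y)+Nu_1y$. The function $Ny[\phi(y)-\phi(y-1/N)]$ is Lipschitz on $[0,1]$, uniformly in $N$, and its value $\alpha_N$ at $y=1$ tends to $\alpha$. Taylor's formula and $Nu_1\to0$ therefore give

$$
\begin{aligned}
L\phi&=\frac{y(1-y)}N\big(\phi''+o(1)\big)-u_1\big(\alpha_N+O(1-y)\big)\\
&=-u_1\alpha_N+\frac{1-y}N\big(\gamma\phi+o(1)\big).
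\end{aligned}\tag{4.1}
$$

From now on, $F$ and $Y$ are formed with $p_1\equiv0$ and with $p_2,\ldots,p_{m-1}$ as in (2.2). This does not affect $D_j$ for $j\ge2$, and it makes $D_1=-u_2p_2$. Sums over $j$ now run from 2 to $m-1$, and are empty when $m=2$. On $\Omega$ we have $x_1=N(1-y)-\sum_jx_j$, so Lemma 2.2 becomes

$$
\frac{AF}F=-N(1-y)u_2p_2+\sum_jx_jB_j,\qquad B_j=u_2p_2+\frac{D_j-p_jY/N}{1-p_j}. \tag{4.2}
$$

For a function $\theta(t)\in[0,c^{m-1}]$ to be chosen below, define

$$
w=1-\theta(t)\big(1-\phi(y)\big),\qquad g(t)=\exp\Big(-u_1\alpha_N\int_0^t\theta(v)\,dv\Big),\qquad f=gwF.
$$

We have $L(wF)=wLF+FLw+\Gamma$, where $\Gamma$ is the sum over all jumps of the rate times $\Delta w\,\Delta F$. The only jumps that change both $w$ and $F$ are those in which a type 0 replaces a type $j\ge2$, or the reverse. Each has rate $yx_j\le x_j$. In each, $\Delta w$ and $\Delta F$ have the same sign, $|\Delta w|\le\alpha\theta/N$ and $|\Delta F|\le Fp_j/(1-p_j)$. Hence, on $\Omega$,

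$$
0\le\frac\Gamma F\le\frac{2\alpha\theta}N\sum_j\frac{x_jp_j}{1-p_j}. \tag{4.3}
$$

The product rule gives

$$
\frac{Af}{gF}=u_1\alpha_N\theta w+\theta L\phi+\theta'(1-\phi)+w\frac{AF}F+\frac\Gamma F.
$$

Insert (4.1) and (4.2), and note that $u_1\alpha_N(w-1)=o((1-y)/N)$. The result is

$$
\frac{Af}{gF}=\frac{1-y}N\,B+w\sum_jx_jB_j+\frac\Gamma F, \tag{4.4}
$$

where

$$
B=\theta\big(\gamma\phi+o(1)\big)+O(N|\theta'|)-N^2u_2p_2\,w.
$$

*Upper bound.* Take $c<1$ and $\ell=(N/u_1)^{1/2}$, so that $t_1\ll N\ll\ell\ll1/u_1$. Let

$$
\theta(t)=c^{m-1}\min\{1,(t-t_1)^+/\ell\}.
$$

Then $f(0,\cdot)=1$ on $\Omega$, $N\theta'=o(1)$ and $w\ge\max\{\phi,1-c\}$. For $t<t_1$ we have $\theta=\theta'=0$, so $B\le0$. For $t>t_1$, the bound on $u_2p_2$ in Lemma 2.3(b) gives

$$
B\le(c^{m-1}-c^{m-3/2})\gamma w+o(1)<0.
$$

By (4.3), with $C=2\alpha/(1-c)$, the last two terms of (4.4) add up to at most

$$
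w\sum_jx_j\Big[u_2p_2+\frac{D_j+Cp_j/N}{1-p_j}\Big].
$$

For $t<t_j$, the bracket equals $D_j\le0$. For $t>t_j$ it is negative, because $D_j\le-\delta r_j^2$, while $u_2p_2\le r_1^2$ and $p_j/N$ are both $o(r_j^2)$. Thus $Af\le0$ on $\Omega$, and Lemma 2.1(a) yields

$$
P(u_1\tau_m>s)\le g(s/u_1)\to\exp(-c^{m-1}\alpha s).
$$

*Lower bound.* Take $c>1$, $\theta\equiv c^{m-1}$ and $\eta\in(0,1)$. Then $w\le\phi\le1$, so $f\le1$. Where $f>\eta$, we have $w>\eta$ and $Y<\log(1/\eta)$. There $p_jY/N=o(r_j^2)$ for $j\ge2$, so Lemma 2.3(a) gives $B_j>0$ and

$$
B\ge(c^{m-1}-c^{m-2})\gamma w-o(1)>0.
$$

Since $\Gamma\ge0$, (4.4) shows that $Af\ge0$ wherever $f>\eta$. Lemma 2.1(b) yields

$$
P(u_1\tau_m>s)\ge\exp(-c^{m-1}\alpha_Ns)-\eta.
$$

Letting $N\to\infty$, and then $c\to1$ and $\eta\to0$, in the two bounds completes the proof. □
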